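\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{The Cauchy problem for indefinite improper affine spheres
by the inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mil\'an's theorem that a non-characteristic curve,
with a prescribed affine conormal, lies on a unique indefinite improper affine
sphere with given affine normal. Existence and uniqueness both follow from one
$2\times2$ determinant and the inverse function theorem. No conformal or
asymptotic coordinates are needed on the unknown surface, and the data need
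only be of class $C^1$. We then recover the conformal representation and the
solution of the Cauchy problem for the Hessian $-1$ equation.
\end{abstract}

\section{Introduction}

Indefinite improper affine spheres are the geometric form of the hyperbolic
Monge-Amp\`ere equation $f_{xx}f_{yy}-f_{xy}^2=-1$. In terms of these surfaces,
the Cauchy problem for the equation becomes the affine Bj\"orling problem:
\begin{quote}
Given a vector $\xi\neq0$ and two curves $\alpha,U:I\to\R^3$, determine the
indefinite improper affine spheres with affine normal $\xi$ which pass through
$\alpha$ with affine conormal $U$.
\end{quote}

The definite version is due to Aledo, Chaves and G\'alvez \cite{ACG}. In the
indefinite case, Mil\'an \cite[Theorem 3.1]{M} proved existence and uniqueness
for analytic non-characteristic data. His proof uses a conformal parameter
adapted to the curve, the harmonicity of the conormal, the Lelieuvre formula
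and split-holomorphic extension. Mart\'{\i}nez and Mil\'an \cite{MM} returned
to the problem and also treated characteristic data.

The shortest other route we know goes through the representation of these
surfaces by two plane curves. It goes back to Blaschke \cite{B} and was put in
center-chord form by Craizer, da Silva and Teixeira \cite{CST,CTS}; a concise
recent proof is in \cite[Theorem 2.3]{DZ}. There one integrates the two
asymptotic line fields of the surface to get coordinates, and shows that each
of the maps
\begin{equation}\label{maps}
(x-f_y,\ y+f_x),\qquad (x+f_y,\ y-f_x)
\end{equation}
depends on only one of them. For the converse, one computes the affine metric
or the affine normal of the resulting parametrization. To solve the Bj\"orling
problem, the coordinates must then be adapted to the initial curve.

Our proof dispenses with these steps. The equation says exactly that the maps
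(\ref{maps}) have zero Jacobian. Hence, near the initial curve, they take only
the values which they take on it, and this determines $f$. The same identity,
read backwards, gives existence. No differential equation has to be integrated
beyond one explicit quadrature. In particular, the argument covers $C^2$
solutions, whose asymptotic line fields are merely continuous, so that the
usual construction of asymptotic or conformal coordinates does not apply.

What we contribute is this shorter argument, and its ingredients are known.
The functional dependence of the components of each map in (\ref{maps}) is an
instance of the intermediate integrals of Monge and Amp\`ere, whose use in
Cauchy problems is classical, see \cite{G,Ma}. Formula (\ref{psi}) below is the
center-chord parametrization of \cite{CTS}. Lemma \ref{lema} is the simplest
case of the constant rank theorem, and we include its proof.

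Section 2 contains the determinant and the lemma, and Section 3 the proof of
the theorem. In Section 4 we deduce the explicit forms of the solution given in
\cite[Theorems 3.2 and 3.3]{M}.

\section{Preliminaries}

An immersion $\psi:\Sigma\to\R^3$ is an improper affine sphere with affine
normal $\xi\in\R^3$ when $\xi$ is transversal to it and the second fundamental
form $h$ relative to $\xi$ has area element $|\det(d\psi,d\psi,\xi)|$, see
\cite{NS}. Its affine conormal $N$ is defined by $\langle N,d\psi\rangle=0$ and
$\langle N,\xi\rangle=1$.

After a linear map $A$ of determinant one, which acts on conormals by
$(A^t)^{-1}$, we may and do assume that $\xi=(0,0,1)$. Transversality then
means that $(\psi_1,\psi_2)$ is a local diffeomorphism, so that locally
$\psi_3=f(\psi_1,\psi_2)$. Here $N=(-f_x,-f_y,1)$ and $h$ is the Hessian of
$f$. Thus, for indefinite $h$, the condition on the area element is
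\begin{equation}\label{hes}
f_{xx}f_{yy}-f_{xy}^2=-1 .
\end{equation}
We only require $\psi$ to be $C^1$ and the functions $f$ to be $C^2$.

Write $[\,\cdot\,,\cdot\,]$ for the determinant of two vectors of $\R^2$, and
associate to $f$ the plane vector field
\begin{equation}\label{Y}
Y=(-f_y,f_x)=(N_2,-N_1),\qquad\text{so that}\qquad df=[\,\cdot\,,Y].
\end{equation}
The maps (\ref{maps}) are $\id\pm Y$, and their Jacobians are
\begin{equation}\label{key}
\det d(\id\pm Y)=
\begin{vmatrix} 1\mp f_{xy} & \mp f_{yy}\\ \pm f_{xx} & 1\pm f_{xy}\end{vmatrix}
=1+f_{xx}f_{yy}-f_{xy}^2 .
\end{equation}

\begin{lem}\label{lema}
Let $P$ be a $C^1$ map from an open set of $\R^2$ to $\R^2$ with
$\det dP\equiv0$. Let $\gamma$ be a $C^1$ curve in its domain such that
$p=P\circ\gamma$ has $p'(s_0)\ne0$. Then $P=p\circ\sigma$ near $\gamma(s_0)$,
for a continuous function $\sigma$ with $\sigma(\gamma(s_0))=s_0$.
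\end{lem}

\begin{proof}
Say $p_1'(s_0)\neq0$. Then $dP_1\ne0$ at $\gamma(s_0)$, so $P_1$ and one of
$x,y$, call it $w$, are coordinates taking a neighborhood of $\gamma(s_0)$ onto
a rectangle. In them $\det dP=0$ reads $\partial P_2/\partial w=0$, so $P_2$ is
a function of $P_1$. Put $\sigma=p_1^{-1}\circ P_1$, using the local inverse of
$p_1$ at $s_0$. Near $\gamma(s_0)$, the maps $P$ and
$p\circ\sigma=P\circ\gamma\circ\sigma$ have the same first component, and
therefore the same second one.
\end{proof}

\section{The indefinite affine Bj\"orling problem}

Let $I$ be an open interval. A pair of $C^1$ curves $\alpha,U:I\to\R^3$ is
\emph{admissible} for $\xi$ if
\begin{equation}\label{adm}
\langle \xi,U\rangle=1,\qquad \langle\alpha',U\rangle=0,\qquad
\lambda:=-\langle\alpha',U'\rangle\neq0\qquad\text{on } I.
\end{equation}
The admissible pairs of \cite{M} are the analytic ones with $\lambda>0$. A
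\emph{solution} of the Bj\"orling problem is an indefinite improper affine
sphere $\psi:\Sigma\to\R^3$ with affine normal $\xi$, together with a curve
$\beta:I\to\Sigma$ such that $\psi\circ\beta=\alpha$ and $N\circ\beta=U$.

With $\xi=(0,0,1)$, define two plane curves $p,q$ by
\begin{equation}\label{pq}
p+q=(\alpha_1,\alpha_2),\qquad p-q=(U_2,-U_1).
\end{equation}
Then (\ref{adm}) becomes
\begin{equation}\label{adm2}
U_3=1,\qquad \alpha_3'=[p'+q',p-q],\qquad \lambda=-2[p',q']\neq0 .
\end{equation}
Hence $X(u,v)=p(u)+q(v)$ is a local diffeomorphism on a connected open
neighborhood $\Omega$ of the diagonal of $I\times I$.

\begin{teo}\label{main}
For every admissible pair $\{\alpha,U\}$, the map $\psi:\Omega\to\R^3$,
\begin{equation}\label{psi}
\psi(u,v)=\Big(p(u)+q(v),\ \ \alpha_3(v)+\int_v^u[p'(r),\,p(r)-q(v)]\,dr\Big),
\end{equation}
with the curve $s\mapsto(s,s)$, solves the Bj\"orling problem. It is analytic
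if $\alpha$ and $U$ are.

The solution is unique around the curve, up to reparametrization. That is, for
any solution $\widetilde\psi:\Sigma\to\R^3$, $\beta:I\to\Sigma$, there is a
local diffeomorphism $\phi$ from a neighborhood of the diagonal into $\Sigma$
with $\phi(s,s)=\beta(s)$ and $\widetilde\psi\circ\phi=\psi$.
\end{teo}

\begin{proof}
Clearly $\psi(s,s)=\alpha(s)$, and $\psi$ is $C^1$, or analytic for analytic
data. Moreover,
\begin{equation}\label{dpsi}
d\psi_3=[\,dX,\ p(u)-q(v)\,].
\end{equation}
Indeed, the $u$-derivative is immediate, and by (\ref{adm2}) the $v$-derivative
is
\[
\alpha_3'(v)-[p'(v),p(v)-q(v)]-[p(u)-p(v),q'(v)]=[q'(v),p(u)-q(v)].
\]

\emph{Uniqueness.} Fix $s_0\in I$ and write $\widetilde\psi$ near $\beta(s_0)$
as the graph of a solution $f$ of (\ref{hes}), with field $Y$. By (\ref{key}),
the maps $\frac12(\id+Y)$ and $\frac12(\id-Y)$ have zero Jacobian. By (\ref{Y})
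and (\ref{pq}), they send the curve $\gamma=p+q$ to $p$ and $q$, which are
regular by (\ref{adm2}). So Lemma \ref{lema} writes them as $p\circ\sigma$ and
$q\circ\tau$ near $\gamma(s_0)$. Adding and subtracting,
\[
\id=p\circ\sigma+q\circ\tau,\qquad Y=p\circ\sigma-q\circ\tau .
\]
As $(\sigma,\tau)$ is continuous and sends $\gamma(s_0)$ to $(s_0,s_0)$, the
first equation says that it is the local inverse of $X$ there. The second one
then becomes
\begin{equation}\label{YX}
Y(X(u,v))=p(u)-q(v).
\end{equation}
By (\ref{Y}) and (\ref{dpsi}), $f\circ X$ and $\psi_3$ have the same
differential. Both equal $\alpha_3(s_0)$ at $(s_0,s_0)$, so they agree near
this point.

Thus $\widetilde\psi\circ\phi=\psi$ and $\phi(s,s)=\beta(s)$ on a small square
$J\times J$ around $(s_0,s_0)$, where $\phi=\widetilde X^{-1}\circ X$ and
$\widetilde X=(\widetilde\psi_1,\widetilde\psi_2)$ is inverted near
$\beta(s_0)$. These maps $\phi$ fit together. In fact, two overlapping squares
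meet in a square, and the subset of it where the two maps agree is closed,
contains its diagonal, and is open because $\widetilde X$ is locally injective.

\emph{Existence.} Since $X$ is a local diffeomorphism on $\Omega$, locally
$\psi_3=f\circ X$ with $f$ of class $C^1$. Now (\ref{Y}) and (\ref{dpsi}) give
(\ref{YX}). Hence $Y$ is $C^1$, so $f$ is $C^2$, and $N(s,s)=U(s)$ by
(\ref{pq}). Finally, $(\id+Y)\circ X=2p(u)$ does not depend on $v$. So $\id+Y$
has zero Jacobian, which by (\ref{key}) is the equation (\ref{hes}).
\end{proof}

\begin{remark}
By Theorem \ref{main}, any two connected analytic solutions are analytic
continuations of each other. For smooth solutions, uniqueness cannot hold far
from the curve. The graphs of $xy+g(x)$, with $g$ smooth and zero on $[-1,1]$,
all solve the problem for $\alpha(s)=(s,s,s^2)$, $U(s)=(-s,-s,1)$, $|s|<1$.
\end{remark}

\section{Some consequences}

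The conformal representation of \cite[Theorem 3.2]{M} is Theorem \ref{main} in
the variables $u=s+t$, $v=s-t$. Let $z=s+jt$, with $j^2=1$ and
$\partial_z=\frac12(\partial_s+j\partial_t)$. The split-holomorphic extension
of a function $g$ on $I$ is
\[
g(z)=\tfrac12(1+j)\,g(u)+\tfrac12(1-j)\,g(v).
\]

\begin{cor}\label{conf}
Let $2\Phi_1=U_1(z)-j\alpha_2(z)$ and $2\Phi_2=U_2(z)+j\alpha_1(z)$. Then $z$
is a conformal parameter for the solution $\psi$, and
\begin{gather*}
N=\Re(2\Phi_1,2\Phi_2,1),\qquad (\psi_1,\psi_2)=\Im(2\Phi_2,-2\Phi_1),\\
\psi_{3z}=-N_1\psi_{1z}-N_2\psi_{2z}.
\end{gather*}
\end{cor}

\begin{proof}
By (\ref{pq}), (\ref{YX}) and (\ref{Y}),
\[
(2\Phi_2,-2\Phi_1)=(1+j)\,p(u)-(1-j)\,q(v)=(N_2,-N_1)+j(\psi_1,\psi_2).
\]
This gives the first two formulas, and the third is
$\langle N,d\psi\rangle=0$. Also,
$h=-\langle dN,d\psi\rangle=-2[p'(u),q'(v)]\,(ds^2-dt^2)$.
\end{proof}

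Next we take the initial curve over the $x$-axis, as in \cite[Theorem 3.3]{M}.

\begin{cor}
Let $a\in C^2(I)$ and $b\in C^1(I)$, with $a''$ nowhere zero. Then (\ref{hes})
has a $C^2$ solution near $I\times\{0\}$ with $f(x,0)=a(x)$ and
$f_y(x,0)=b(x)$, and any two such solutions agree near $I\times\{0\}$. The
solution is analytic if $a$ and $b$ are, and it is given by
\[
x=\frac{u+v}{2}-\frac{b(u)-b(v)}{2},\qquad y=\frac{a'(u)-a'(v)}{2},
\]
\begin{multline*}
f=a(v)+\frac14\int_v^u\Big\{\big(1-b'(r)\big)\big(a'(r)+a'(v)\big)\\
+a''(r)\big(b(r)+b(v)-r+v\big)\Big\}\,dr .
\end{multline*}
\end{cor}

\begin{proof}
The initial conditions say that the graph of $f$ contains $\alpha=(s,0,a)$ with
conormal $U=(-a',-b,1)$. This pair is admissible, with $\lambda=a''$,
$2p=(s-b,a')$ and $2q=(s+b,-a')$. So Theorem \ref{main} gives the uniqueness
and the formulas.

To obtain a single function $f$, invert $X$ on small discs centered on
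$I\times\{0\}$, sending $(s,0)$ to $(s,s)$. Two overlapping discs meet in a
convex set which contains a piece of the axis, so these inverses fit together
as the maps $\phi$ did. Then $f=\psi_3\circ X^{-1}$.
\end{proof}

In the variable $z$ we have $x=\Re z-\Im b(z)$ and $y=\Im a'(z)$, and
integrating the last formula of Corollary \ref{conf} gives the expression for
$f$ displayed in \cite[Theorem 3.3]{M}.

\end{document}
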